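\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Zp}{\mathbb Z_+}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[Convolutions for Koornwinder polynomials]
{Convolutions for Koornwinder polynomials from Gustafson's integral}
\author{Claude}
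\date{Autonomous unpublished manuscript}

\begin{abstract}
The convolution identity of Koelink and Van der Jeugt for the
Askey-Wilson polynomials is shown to be the case $N=1$ of an identity
for the root system $BC_N$. The two Askey-Wilson factors are replaced
by orthogonal polynomials for Gustafson's weight with $2N+2$ parameters
and by vector-valued Koornwinder polynomials, and the $q$-Racah
coefficient is replaced by an explicit $N$-fold sum. No parameter has
to be specialised. The proof uses three $q$-difference operators in
$2N$ variables. As an application an addition formula with fully
factorised coefficients is derived for the general Koornwinder
polynomial.
\end{abstract}

\maketitle

\section{Introduction}

A convolution identity for orthogonal polynomials compares two ways of
orthogonalising with respect to a measure in two variables, according
to which variable is integrated first. For Jacobi polynomials the
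connection coefficients are Racah polynomials, see Dunkl \cite{Du}.
At the top of the Askey scheme stands the identity of Koelink and
Van der Jeugt \cite[Thm.~4.10]{KV}, obtained from a three-fold tensor
product of representations of $U_q(\mathfrak{su}(1,1))$. It expands a
product of two Askey-Wilson polynomials in the products with the roles
of the variables reversed, and its coefficients are $q$-Racah
polynomials.

Later extensions increase the number of tensor factors. For $q=1$ see
Lievens and Van der Jeugt \cite{LV} and Iliev and Xu \cite{IX}, and
for the $q$-Hahn level see Rosengren \cite{Ro} and Genest, Iliev and
Vinet \cite{GIV}. At the Askey-Wilson level one finds the polynomials
of Gasper and Rahman \cite{GR2}, see Iliev \cite{Il} and Groenevelt
\cite{Gro}. The polynomials in these papers are nested products of
polynomials in one variable. The other multivariable extension of the
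Askey-Wilson polynomials, Koornwinder's family \cite{Ko} for the root
system $BC_N$, has no such product structure. In
\cite[Rem.~4.11(iii)]{KV} it is noticed that the measure behind the
convolution identity resembles Koornwinder's measure for $BC_2$, but
no relation is found. As far as we know, the identity has not been
extended to Koornwinder polynomials.

Here we give such an extension for every $N$. The point is to attach
the measure of \cite{KV} to $BC_1\times BC_1$ and to pass to
$BC_N\times BC_N$. In \S2 we describe a weight in $2N$ variables whose
two marginals are Koornwinder weights. Double integrals of this kind
go back to Gustafson \cite{Gu1}, and this one underlies an integral
operator of Rains \cite[\S3]{Ra}. In \S3 we construct three symmetric
$q$-difference operators, which do the work of the Casimir operators
in the three-fold tensor product. For $N=1$ such operators are due to
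Iliev \cite{Il}, and operators of a similar shape occur in the theory
of Coulomb branches, see e.g. \cite{SSWX}.

In \S4 we find two bases of factorised eigenfunctions and calculate
their connection coefficients. This gives Theorem~\ref{thm:main}, the
main result, which contains \cite[Thm.~4.10]{KV} as the case $N=1$.
On the way we obtain a multiple ${}_4\varphi_3$-series for orthogonal
polynomials with respect to Gustafson's weight. In \S5 we derive an
addition formula for the Koornwinder polynomials. Its first term
reproduces an integral formula of Rains.

On each eigenspace of the third operator, the first two act as a
tridiagonal pair does in a split basis, cf. Ito and Terwilliger
\cite{IT}. For $q=1$ the change of basis for such pairs is calculated
by Cramp\'e, Gaboriaud and Tsujimoto \cite{CGT}. Our
Proposition~\ref{prop:XY} is a $q$-analogue of their formulas, which
suggested its form. Other overlap coefficients for tridiagonal pairs
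of $q$-Racah type are given in \cite{BVZ}, \cite{BC}.

Two features of the case $N>1$ should be kept in mind. The second
factor in the convolution identity is vector-valued. Like the
Koornwinder polynomials, which it contains, it is defined by
orthogonalisation; we give a finite formula for it in terms of
difference operators, but no series. Also, we use no quantum algebra,
and we speak of Racah coefficients only by analogy.

Throughout $0<q<1$. We use the notation of \cite{GR}, with
$(a)_k=(a;q)_k$. A sign $\pm$ in a factor means that the product over
all choices of signs is taken.

\section{Gustafson's integral and Koornwinder polynomials}

Fix $N\geq1$. Let $\Lambda$ be the set of partitions
$\la=(\la_1\geq\dots\geq\la_N\geq0)$, and let
$\Lambda_n=\{\la\in\Lambda\mid\la_1=n\}$. Put $\la_{N+1}=0$,
$|\la|=\sum_i\la_i$ and $\bar\la_i=\la_i-\la_{i+1}$, so that
$\la=\sum_i\bar\la_i\om_i$ with $\om_i=(1^i,0^{N-i})$. We need two
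partial orders. For $\ka,\la\in\mathbb Z^N$ we write $\ka\leq\la$ if
$\ka_1+\dots+\ka_i\leq\la_1+\dots+\la_i$ for $1\leq i\leq N$. We write
$\ka\sq\la$ if both $\ka$ and $\la-\ka$ belong to $\Lambda$, i.e. if
$0\leq\bar\ka_i\leq\bar\la_i$ for all $i$.

The Weyl group $W$ acts on $x=(x_1,\dots,x_N)$ by permutations and
inversions. The orbit sums $m_\la(x)=\sum_{\ka\in W\la}x^\ka$,
$\la\in\Lambda$, form a basis of the space $\cA_x$ of $W$-invariant
Laurent polynomials with real coefficients. Integrals are taken over
the torus $\T^N$ with normalised Haar measure. For a finite sequence
$u=(u_r)$ in the open unit disc put
\[
w(x;u)=\frac{\prod_i(x_i^{\pm2})_\infty
\prod_{i<j}(x_i^{\pm1}x_j^{\pm1})_\infty}
{\prod_i\prod_r(u_rx_i^{\pm1})_\infty}.
\]
Gustafson's integral \cite[\S7]{Gu2}, see also \cite[Thm.~3.1]{Ra},
states that
\begin{equation}\label{eq:Gus}
\int w(x;u_1,\dots,u_{2N+2})\,dx=\frac{2^NN!}{(q)_\infty^N}\,
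\frac{(u_1\cdots u_{2N+2})_\infty}{\prod_{r<s}(u_ru_s)_\infty}.
\end{equation}
The Koornwinder polynomial $K_\la(x;t_1,t_2,t_3,t_4;q,t)$ is the
element of $m_\la+\operatorname{span}\{m_\ka\mid\ka<\la\}$ that is
orthogonal to all $m_\ka$, $\ka<\la$, for the weight
$w(x;t_1,\dots,t_4)/\prod_{i<j}(tx_i^{\pm1}x_j^{\pm1})_\infty$,
see \cite{Ko}.

Let each of $a=(a_1,a_2)$ and $c=(c_1,c_2)$ be a pair of real or of
complex conjugate numbers in the open unit disc, and let $0<b<1$. Put
\[
t=b^2,\qquad U=a_1a_2t^N,\qquad V=c_1c_2t^N.
\]
For a second set of variables $y=(y_1,\dots,y_N)$ let
\[
u(y)=(by_1,\dots,by_N,b/y_1,\dots,b/y_N,a_1,a_2),
\]
a sequence with product $U$. Our weight is
\begin{equation}\label{eq:Omega}
\Omega(x,y)=\frac{w(x;a)\,w(y;c)}
{\prod_{i,j=1}^N(bx_i^{\pm1}y_j^{\pm1})_\infty}=w(x;u(y))\,w(y;c).
\end{equation}
It is invariant under $(x,a)\leftrightarrow(y,c)$. We mark the image
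of any object under this interchange by an asterisk, e.g. $U^*=V$.
By \eqref{eq:Gus}, $\int\Omega(x,y)\,dx$ is a positive constant times
\begin{equation}\label{eq:marg}
w_K(y)=\frac{w(y;ba_1,ba_2,c_1,c_2)}
{\prod_{i<j}(ty_i^{\pm1}y_j^{\pm1})_\infty}.
\end{equation}
So the orthogonal polynomials for the two marginals are
\[
K_\la=K_\la(y;ba_1,ba_2,c_1,c_2;q,t),\qquad
K_\la^*=K_\la(x;a_1,a_2,bc_1,bc_2;q,t).
\]

The elements of $\cP=\cA_x\otimes\cA_y$ are real on the torus, and
$\langle f,g\rangle=\iint fg\,\Omega\,dx\,dy$ is an inner product on
$\cP$. The \emph{$x$-degree} of $f\in\cP$ is its degree in $x_1$.
For $\la\in\Lambda$ let $\cP_{\leq\la}$, respectively $\cP_{<\la}$, be
the span of the $m_\al(x)m_\be(y)$ with $\al+\be\leq\la$, respectively
$\al+\be<\la$. Let $H_\la$ be the orthogonal complement of
$\cP_{<\la}$ in $\cP_{\leq\la}$. For $\mu,\nu\in\Lambda$ with
$\mu+\nu=\la$ let $v_{\mu,\nu}$ be the unique element of $H_\la$ with
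\[
v_{\mu,\nu}\equiv m_\mu(x)m_\nu(y)\pmod{\cP_{<\la}}.
\]
Then $\{v_{\mu,\la-\mu}\mid\mu\sq\la\}$ is a basis of $H_\la$.
Moreover $H_\la^*=H_\la$ and $v^*_{\nu,\mu}=v_{\mu,\nu}$.

\section{Three difference operators}

Let $T_{x_i}$ be the shift $x_i\mapsto qx_i$, and write
$x^\ep=(x_1^\ep,\dots,x_N^\ep)$ for $\ep\in\{1,-1\}$. Put
$\delta_i(x)=(1-x_i^2)(1-qx_i^2)\prod_{k\neq i}(1-x_ix_k^{\pm1})$ and
\begin{align*}
A_i(x)&=\frac{(1-a_1x_i)(1-a_2x_i)}{\delta_i(x)}
\prod_{k=1}^N(1-bx_iy_k^{\pm1}),\\
B_i(x)&=\frac{(1-a_1x_i)(1-a_2x_i)(1-bc_1x_i)(1-bc_2x_i)}{\delta_i(x)}
\prod_{k\neq i}(1-tx_ix_k^{\pm1}),\\
C_{ij}(x,y)&=A_i(x)A_j^*(y)\chi(x_i,y_j),\qquad
\chi(s,s')=\frac{1-qbss'}{(1-bss')(1-bs/s')(1-bs'/s)}.
\end{align*}
The dependence of $A_i$ on $y$, which is $W$-invariant, is suppressed.
Define
\begin{gather*}
D=\sum_{i,\ep}A_i(x^\ep)(T_{x_i}^\ep-1),\qquad
G=\sum_{i,\ep}B_i(x^\ep)(T_{x_i}^\ep-1),\\
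L=G+G^*+\sum_{i,j,\ep,\ep'}C_{ij}(x^\ep,y^{\ep'})
(T_{x_i}^\ep-1)(T_{y_j}^{\ep'}-1).
\end{gather*}
Here $G$ is Koornwinder's operator \cite{Ko}. Our three operators are
$D$, $D^*$ and $L=L^*$. Following the method of Macdonald and
Koornwinder, we show that they are symmetric and triangular.

\subsection{Symmetry}
Let $S$ be $\{x_i\}$ or $\{x_i,y_j\}$, and fix the other variables on
the unit circle. Let $T$ multiply the variables in $S$ by $q$, and let
$\iota$ replace each $s\in S$ by $1/(qs)$.

\begin{lemma}\label{lem:sym}
Let $\Psi$ be $\iota$-invariant, and holomorphic near all points where
the variables in $S$ have a common modulus in $[1,q^{-1}]$. Then the
integral of $\Psi\cdot(Tf-f)g$ over the variables in $S$ is symmetric
in $f,g\in\cP$.
\end{lemma}

\begin{proof}
For $f\in\cP$ the substitution $\iota$ interchanges $f$ and $Tf$.
Apply it to the integral, and move the contour back from modulus
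$q^{-1}$ to modulus $1$. If $S=\{x_i,y_j\}$, this is Cauchy's theorem
in $x_i$ with $y_j/x_i$ fixed. We get
$\int\Psi\,(Tf-f)g=\int\Psi\,(f-Tf)Tg$, so both sides equal
$-\frac12\int\Psi\,(Tf-f)(Tg-g)$.
\end{proof}

\begin{proposition}\label{prop:sym}
The operators $D$, $D^*$ and $L$ map $\cP$ into itself and are
symmetric for $\langle\cdot,\cdot\rangle$. For fixed $y\in\T^N$ the
operator $D$ is symmetric for the measure $w(x;u(y))\,dx$.
\end{proposition}

\begin{proof}
For $f\in\cP$ the Laurent polynomial $(T_{x_i}-1)f$ vanishes where
$qx_i=1/x_i$, so it is divisible by $1-qx_i^2$. Hence the product of
$Df$ with the Weyl denominator
$\prod_i(x_i-x_i^{-1})\prod_{i<j}(x_i+x_i^{-1}-x_j-x_j^{-1})$ is a
Laurent polynomial. It is anti-invariant, since $D$ commutes with $W$.
So it is divisible by the Weyl denominator, and $Df\in\cP$. The same
holds for $G$. The denominator of $\chi$ cancels in $C_{ij}$, leaving
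only $\delta_i(x)\delta_j(y)$, so the argument applied in both sets of
variables gives $Lf\in\cP$.

Next we show that the operators are sums of terms to which
Lemma~\ref{lem:sym} applies. Since $\Omega$, $f$ and $g$ are invariant
under $x\mapsto x^{-1}$ and under $y\mapsto y^{-1}$, it suffices to
consider $\ep=\ep'=1$. With $u=u(y)$, the part of $w(x;u)$ that
depends on $x_i$ is $\psi_1(x_i)\psi_1(1/x_i)$, where
\[
\psi_1(s)=\frac{(s^2)_\infty\prod_{k\neq i}(sx_k^{\pm1})_\infty}
{\prod_r(u_rs)_\infty},\qquad
A_i(x)=\frac{\psi_1(qx_i)}{\psi_1(x_i)}.
\]
The function $\psi_1$ is holomorphic on the closed unit disc. So the
lemma applies to $\Psi=\psi_1(qx_i)\psi_1(1/x_i)$, and the statements
on $D$ and $D^*$ follow.

The part of $\Omega$ that depends on $x_i$ or $y_j$ is
$\psi_2(x_i,y_j)\psi_2(1/x_i,1/y_j)/(bx_i/y_j,by_j/x_i)_\infty$, where
\[
\psi_2(s,s')=\frac{(s^2,s'^2)_\infty}
{(a_1s,a_2s,c_1s',c_2s',bss')_\infty}
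\prod_{k\neq i}\frac{(sx_k^{\pm1})_\infty}{(bs'x_k^{\pm1})_\infty}
\prod_{k\neq j}\frac{(s'y_k^{\pm1})_\infty}{(bsy_k^{\pm1})_\infty}.
\]
Since $C_{ij}(x,y)=\psi_2(qx_i,qy_j)/\psi_2(x_i,y_j)$, the lemma applies
to $\Psi=C_{ij}\Omega$. Now subtract all terms
$C_{ij}(x^\ep,y^{\ep'})(T^\ep_{x_i}T^{\ep'}_{y_j}-1)$ from $L$. What
remains is a sum of multiples of the $T_{x_i}^\ep-1$ and the
$T_{y_j}^{\ep'}-1$, and the coefficient of $T_{x_i}-1$ is $g_iA_i(x)$
with
\[
g_i=\frac{B_i(x)}{A_i(x)}-\sum_{j,\ep'}\frac{C_{ij}(x,y^{\ep'})}{A_i(x)}.
\]
Explicitly,
\begin{align*}
\frac{B_i(x)}{A_i(x)}&=\frac{(1-bc_1x_i)(1-bc_2x_i)
\prod_{k\neq i}(1-tx_ix_k^{\pm1})}{\prod_k(1-bx_iy_k^{\pm1})},\\
\frac{C_{ij}(x,y)}{A_i(x)}&=\frac{(1-c_1y_j)(1-c_2y_j)
\prod_{k\neq i}(1-by_jx_k^{\pm1})}{\delta_j(y)}\,
\frac{1-qbx_iy_j}{1-bx_i/y_j}.
\end{align*}
As functions of $x_i$ both are bounded at infinity, and for generic
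$y$ they have the same residue at $x_i=y_j/b$. Replacing $y$ by
$y^{-1}$ deals with $x_i=1/(by_j)$. So $g_i$ has no poles in $x_i$ and
is therefore independent of $x_i$. Also $g_iA_i\Omega$ is bounded on
the torus, because $\delta_j(y)$ cancels against the numerator of
$w(y;c)$. Integrating first over $x_i$, we see that the term
$g_iA_i(T_{x_i}-1)$ is symmetric, as in the case of $D$. The terms
with $T_{y_j}-1$ are the starred ones.
\end{proof}

\subsection{Leading terms}
For $n\in\Zp$ and $\mu,\la\in\Lambda$ put
\begin{align*}
\theta_n&=(q^{-n}-1)(1-Uq^{n-1}),\\
\xi_i(\mu)&=-b^iq^{-\mu_i}(1-q^{\bar\mu_i})
(1-Ut^{-i}q^{\mu_i+\mu_{i+1}-1}),\\
E_\la&=\sum_{i=1}^N\bigl(UVt^{-i}q^{-1}(q^{\la_i}-1)
+t^{i-1}(q^{-\la_i}-1)\bigr).
\end{align*}
Note that $\xi_i(\mu)=0$ if $\mu-\om_i\notin\Lambda$. The $\theta_n$
are distinct, since $|U|<1$ and
\begin{equation}\label{eq:theta}
\theta_n-\theta_k=(q^{-n}-q^{-k})(1-Uq^{n+k-1}).
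\end{equation}

\begin{proposition}\label{prop:act}
The space $\cP$ is the orthogonal direct sum of the $H_\la$,
$\la\in\Lambda$. The operator $L$ acts on $H_\la$ as the scalar
$E_\la$, and
\begin{equation}\label{eq:split}
Dv_{\mu,\nu}=\theta_{\mu_1}v_{\mu,\nu}
+\sum_{i=1}^N\xi_i(\mu)\,v_{\mu-\om_i,\nu+\om_i}.
\end{equation}
\end{proposition}

\begin{proof}
Substitute $y_i=z_ix_i$. Let $\cO$ be the ring of formal power series
in $x_2/x_1,\dots,x_N/x_{N-1}$, $1/x_N$ over
$\mathbb C(z_1,\dots,z_N)$, with maximal ideal $\mm$. Then
$x^\ka\in x^\la\cO$ if and only if $\ka\leq\la$. Each element of
$W\al$ other than $\al\in\Lambda$ is smaller than $\al$. So every
monomial of $m_\al(x)m_\be(y)$ other than $x^\al y^\be$ lies in
$x^{\al+\be}\mm$. Further, the coefficient of $m_\al(x)m_\be(y)$ in
$f\in\cP$ is that of the monomial $x^\al y^\be$. It follows that
\begin{equation}\label{eq:filt}
\cP_{<\la}=\cP\cap x^\la\mm.
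\end{equation}

We calculate the coefficients of the operators modulo $\mm$. Write
\[
A_i(x)=\frac{(1-a_1x_i)(1-a_2x_i)(1-bx_iy_i^{\pm1})}
{(1-x_i^2)(1-qx_i^2)}
\prod_{k\neq i}\frac{1-bx_iy_k^{\pm1}}{1-x_ix_k^{\pm1}}.
\]
All factors lie in $\cO$. The first is congruent to $a_1a_2(t-bz_i)/q$,
and the factor with index $k$ is congruent to $bz_k$ for $k<i$ and to
$t$ for $k>i$. For $A_i(x^{-1})$ the corresponding values are
$1-bz_i$, $bz_k$ and $1$. With $z_{(i)}=z_1\cdots z_i$, $z_{(0)}=1$,
this gives
\begin{equation}\label{eq:Alead}
A_i(x)\equiv\frac Uq\bigl(b^{1-i}z_{(i-1)}-b^{-i}z_{(i)}\bigr),\qquad
A_i(x^{-1})\equiv b^{i-1}z_{(i-1)}-b^iz_{(i)}.
\end{equation}
For $A_i^*$ we replace $U$ by $V$ and each $z_k$ by $1/z_k$. In the same
way
\begin{equation}\label{eq:Blead}
B_i(x)\equiv B_i^*(y)\equiv UVt^{-i}q^{-1},\qquad
B_i(x^{-1})\equiv B_i^*(y^{-1})\equiv t^{i-1}.
\end{equation}
Unless $i=j$ and $\ep=\ep'$, either $x_i^\ep/y_j^{\ep'}$ or its inverse
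lies in $\mm$, and then $\chi(x_i^\ep,y_j^{\ep'})\in\mm$. In the
remaining cases
\[
q^{-1}\chi(x_i,y_i)\equiv\chi(x_i^{-1},y_i^{-1})
\equiv\frac1{(1-bz_i)(1-b/z_i)},
\]
so that \eqref{eq:Alead} and \eqref{eq:Blead} give
$C_{ii}(x^\ep,y^\ep)\equiv B_i(x^\ep)$. Hence, up to coefficients in
$\mm$, $L$ equals
$\sum_{i,\ep}B_i(x^\ep)(T_{x_i}^\ep T_{y_i}^\ep-1)$.

Let $\la=\mu+\nu$ and $f=m_\mu(x)m_\nu(y)$. The shifts only rescale
monomials, so by \eqref{eq:filt} and \eqref{eq:Blead} we have
$Lf\equiv E_\la f$ modulo $\cP_{<\la}$. Collecting the coefficients of
the $z_{(i)}$ in \eqref{eq:Alead} we find, modulo $x^\la\mm$,
\[
Df\equiv\sum_{i,\ep}A_i(x^\ep)(q^{\ep\mu_i}-1)\,x^\mu y^\nu
\equiv\Bigl(\theta_{\mu_1}+\sum_{i=1}^N\xi_i(\mu)z_{(i)}\Bigr)x^\mu y^\nu .
\]
Since $z_{(i)}x^\mu y^\nu=x^{\mu-\om_i}y^{\nu+\om_i}$, it follows from
\eqref{eq:filt} that $D$, like $L$, preserves all the spaces
$\cP_{\leq\la}$ and $\cP_{<\la}$, and that \eqref{eq:split} holds modulo
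$\cP_{<\la}$. Being symmetric, $D$ and $L$ preserve $H_\la$. So
\eqref{eq:split} and $Lv_{\mu,\nu}=E_\la v_{\mu,\nu}$ hold exactly.

The $v_{\mu,\nu}$ form a basis of $\cP$ by triangularity. Let
$\ka\neq\la$, and fix $a$, $c$ and $q$. Then $E_\la$ is a polynomial in
$t$, in which $t^{i-1}$ has coefficient $q^{-\la_i}-1$ for
$1\leq i\leq N$. So $E_\ka\neq E_\la$, and hence $H_\ka\perp H_\la$, for
all but finitely many $b$. The inner product and the $v_{\mu,\nu}$ are
continuous in $b$, so this holds for all $b$.
\end{proof}

\section{The case $BC_N$}

\subsection{Gustafson's weight and orthogonal polynomials}
We start with the first factor of the convolution identity. For
$\al\in\Lambda_n$ define
\begin{equation}\label{eq:P}
P_\al(x;y)=\prod_{k=0}^{n-1}\frac{D-\theta_k}{\theta_n-\theta_k}\;
m_\al(x)\in\cP .
\end{equation}

\begin{proposition}\label{prop:P}
Let $\al\in\Lambda_n$. Then $P_\al-m_\al(x)$ has $x$-degree less than
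$n$, and $DP_\al=\theta_nP_\al$. For $y\in\T^N$ and every $f\in\cP$ of
$x$-degree less than $n$ we have
$\int P_\al f\,w(x;u(y))\,dx=0$.
\end{proposition}

\begin{proof}
As $x_1\to\infty$ with the other variables fixed, $A_1(x)\to U/q$,
$A_1(x^{-1})\to1$, and $A_i(x^\ep)\to0$ for $i\neq1$. So $D-\theta_k$
maps elements of $x$-degree at most $k$ to elements of $x$-degree less
than $k$. This gives the first two statements. It also shows that the
operator in \eqref{eq:P} annihilates $f$, and
Proposition~\ref{prop:sym} gives the third.
\end{proof}

So the $P_\al$ are the monic orthogonal polynomials for Gustafson's
weight. The space they span has a hypergeometric basis. For $u=u(y)$
and $k,l\in\Zp^N$ with $|l|=n$ put
\begin{gather*}
\phi_k(x)=\prod_{r,i=1}^N(u_rx_i^{\pm1})_{k_r},\qquad
\Phi_l(x)=\sum_{0\leq k_r\leq l_r}\gamma_k\,\phi_k(x),\\
\gamma_k=\frac{q^{|k|}(Uq^{n-1})_{|k|}}
{\prod_{r\leq N<s}(u_ru_s)_{k_r}}
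\prod_{r<s\leq N}\frac{u_rq^{k_r}-u_sq^{k_s}}
{(u_r-u_s)\,(u_ru_s)_{k_r+k_s}}
\prod_{r,s\leq N}\frac{(q^{-l_s}u_r/u_s)_{k_r}}{(qu_r/u_s)_{k_r}}.
\end{gather*}
Products like $\phi_k$ are familiar from interpolation of type $BC_N$,
cf. \cite{IN}. For $N=1$, $\Phi_l$ is the ${}_4\varphi_3$-series of
Askey and Wilson \cite{AW}.

\begin{proposition}\label{prop:series}
Let $y\in\T^N$ have distinct entries. Then the $\Phi_l$, $|l|=n$, form
a basis of the complex span of the $P_\al(\cdot\,;y)$,
$\al\in\Lambda_n$.
\end{proposition}

\begin{proof}
We first show $D\Phi_l=\theta_n\Phi_l$. This is a rational identity,
so we may take all variables and parameters generic. Put
$\zeta_r=u_rq^{k_r}$ and
\[
J(z)=\frac{\prod_{s=1}^{2N+2}(1-u_sz)}
{z(1-qz^2)\prod_i(1-zx_i^{\pm1})}
\Bigl(\prod_{r=1}^N\frac{(1-\zeta_rz)(qz-u_r)}{(1-u_rz)(qz-\zeta_r)}
-1\Bigr).
\]
The last factor vanishes for $qz^2=1$, and at $z=x_i^\ep$ it equals
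$\phi_k^{-1}(T^\ep_{x_i}-1)\phi_k$. So the residues of $J$ at the points
$x_i^\ep$ add up to $-\phi_k^{-1}D\phi_k$. The residues at $0$ and
$\infty$ add up to $\theta_{|k|}$. The remaining poles are the
$\zeta_r/q$, and the residue theorem gives
\begin{gather*}
D\phi_k=\theta_{|k|}\phi_k+\sum_{r=1}^N\eta_r(k)\,\phi_{k-e_r},\\
\eta_r(k)=\frac{\zeta_r-u_r}{\zeta_r}
\prod_{s>N}(1-u_s\zeta_r/q)
\prod_{s\leq N,\,s\neq r}
\frac{(1-\zeta_r\zeta_s/q)(\zeta_r-u_s)}{\zeta_r-\zeta_s}.
\end{gather*}
Here $e_r$ is the $r$-th unit vector, and $\eta_r(k)=0$ if $k_r=0$.
From the definition of $\gamma_k$,
\[
\frac{\gamma_{k+e_r}\,\eta_r(k+e_r)}{\gamma_k}
=q^{-n}(1-Uq^{n+|k|-1})\,
\frac{\prod_{s\leq N}(\zeta_r-u_sq^{l_s})}
{\zeta_r\prod_{s\neq r}(\zeta_r-\zeta_s)},
\]
which vanishes for $k_r=l_r$. The sum over $r$ of the last fraction is
$1-q^{n-|k|}$, by the residue theorem for
$z^{-1}\prod_{s\leq N}(z-u_sq^{l_s})/(z-\zeta_s)$. By \eqref{eq:theta}
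we get
$\sum_r\gamma_{k+e_r}\eta_r(k+e_r)=(\theta_n-\theta_{|k|})\gamma_k$,
which is the eigenvalue equation.

For $y$ as in the statement the $\gamma_k$ are finite, and $\Phi_l$ has
degree at most $n$. By Proposition~\ref{prop:P} it therefore lies in the
stated span. At the point $x_i=u_iq^{k'_i}$ the product $\phi_k$ vanishes
if $k_r>k'_r$ for some $r$, and it is non-zero if $k=k'$. So the
$\phi_k$ are linearly independent, and so are the $\Phi_l$, since
$\gamma_l\neq0$. Finally, $\al\mapsto\bar\al$ is a bijection from
$\Lambda_n$ onto $\{l\in\Zp^N\mid |l|=n\}$.
\end{proof}

We turn to the second factor. For $y\in\T^N$ define the positive
definite matrix
\[
M_n(y)_{\al,\be}=\frac{\int P_\al(x;y)P_\be(x;y)\,w(x;u(y))\,dx}
{\int w(x;u(y))\,dx},\qquad\al,\be\in\Lambda_n .
\]
Its entries lie in $\cA_y$. Indeed, the $P_\ka$, $\ka\in\Lambda$, form a
basis of $\cP$ over $\cA_y$, and the normalised integral selects the
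coefficient of $P_0=1$. On vectors $Q=\sum_{\al\in\Lambda_n}Q_\al e_\al$
with entries $Q_\al\in\cA_y$ we have the inner product
\[
(Q,Q')_n=\int Q(y)^{\mathsf T}M_n(y)\,Q'(y)\,w_K(y)\,dy .
\]
For $\mu\in\Lambda_n$ and $\nu\in\Lambda$ we define the
\emph{vector-valued Koornwinder polynomial} $Q^{\mu,\nu}$ as the unique
element of
\[
m_\nu(y)e_\mu+\operatorname{span}\{m_\be(y)e_\al\mid
\al\in\Lambda_n,\ \be\in\Lambda,\ \al+\be<\mu+\nu\}
\]
that is orthogonal to this span. Since $M_0=1$, we have
$Q^{0,\nu}=K_\nu$. Put
\begin{equation}\label{eq:F}
F_{\mu,\nu}(x,y)=\sum_{\al\in\Lambda_{\mu_1}}
P_\al(x;y)\,Q^{\mu,\nu}_\al(y).
\end{equation}

\begin{proposition}\label{prop:F}
Let $\la=\mu+\nu$. Then $F_{\mu,\nu}$ is the unique eigenvector of $D$
for the eigenvalue $\theta_{\mu_1}$ in
\begin{equation}\label{eq:aff}
v_{\mu,\nu}+\operatorname{span}
\{v_{\ka,\la-\ka}\mid\ka\sq\la,\ \ka_1<\mu_1\}.
\end{equation}
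The $F_{\mu,\la-\mu}$, $\mu\sq\la$, form a basis of $H_\la$, and
$\langle F_{\mu,\nu},F_{\mu',\nu'}\rangle=0$ unless $\mu_1=\mu_1'$ and
$\mu+\nu=\mu'+\nu'$.
\end{proposition}

\begin{proof}
The operator $D$ commutes with multiplication by functions of $y$. So
$P_\al m_\be(y)$ arises from $m_\al(x)m_\be(y)$ by applying the operator
in \eqref{eq:P}. Hence it lies in $\cP_{\leq\al+\be}$, and it differs
from $m_\al(x)m_\be(y)$ by terms of lower $x$-degree. Consequently the
$P_\al m_\be(y)$ with $\al+\be<\la$ form a basis of $\cP_{<\la}$, and
$F_{\mu,\nu}\equiv P_\mu m_\nu(y)$ modulo $\cP_{<\la}$.

Let $n=\mu_1$ and $\al+\be<\la$. If $\al_1\neq n$, then
$\langle F_{\mu,\nu},P_\al m_\be(y)\rangle=0$ by integrating over $x$
and using Proposition~\ref{prop:P}. If $\al_1=n$, then by
\eqref{eq:marg} this inner product is a constant times
$(Q^{\mu,\nu},m_\be e_\al)_n=0$. So $F_{\mu,\nu}$ lies in $H_\la$, and
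hence in \eqref{eq:aff}. It is an eigenvector by
Proposition~\ref{prop:P}. By \eqref{eq:split} the span in
\eqref{eq:aff} is $D$-invariant, with eigenvalues $\theta_k$, $k<n$,
which gives uniqueness. The remaining statements follow from
\eqref{eq:aff}, the symmetry of $D$ and Proposition~\ref{prop:act}.
\end{proof}

\begin{remark}\label{rem:F}
(i) In particular $(Q^{\mu,\nu},Q^{\mu',\nu'})_n=0$ whenever
$\mu,\mu'\in\Lambda_n$ and $\mu+\nu\neq\mu'+\nu'$, also if the two sums
are incomparable. For $n=0$ this is Koornwinder's orthogonality theorem
\cite{Ko}.

(ii) If $E_\ka\neq E_\la$ for all $\ka<\la$, which excludes only finitely
many $b$, then Proposition~\ref{prop:act} and the congruence
$F_{\mu,\nu}\equiv P_\mu m_\nu(y)$ give
\[
F_{\mu,\nu}=\prod_{\ka\in\Lambda,\ \ka<\la}\frac{L-E_\ka}{E_\la-E_\ka}\
\prod_{k=0}^{\mu_1-1}\frac{D-\theta_k}{\theta_{\mu_1}-\theta_k}\
m_\mu(x)m_\nu(y).
\]
The entry $Q_\al^{\mu,\nu}(y)$ is the coefficient of $m_\al(x)$ in this
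expression. So all our polynomials have coefficients that are rational
in $a_1,a_2,b,c_1,c_2,q$.
\end{remark}

\subsection{Racah coefficients and the convolution identity}
The space $H_\la$ now has two factorised bases, the $F_{\mu,\la-\mu}$
and the $F^*_{\sigma,\la-\sigma}$. We connect them through the
$v_{\ka,\la-\ka}$. For $\ka\sq\mu$ put $\rho=\mu-\ka$ and
\begin{equation}\label{eq:XY}
\begin{aligned}
Z_U(\mu,\ka)&=b^{|\rho|}\prod_{i=1}^N\qb{\bar\mu_i}{\bar\ka_i}
(Ut^{-i}q^{\ka_i+\mu_{i+1}})_{\bar\rho_i},\\
X_U(\mu,\ka)&=\frac{(-1)^{\rho_1}Z_U(\mu,\ka)}
{(Uq^{\mu_1+\ka_1-1})_{\rho_1}}
\prod_{i=1}^Nq^{(\mu_1-\mu_i)\bar\rho_i+\binom{\bar\rho_i}{2}},\\
Y_U(\mu,\ka)&=\frac{Z_U(\mu,\ka)}{(Uq^{2\ka_1})_{\rho_1}}
\prod_{i=1}^Nq^{(\ka_1-\ka_i)\bar\rho_i}.
\end{aligned}
\end{equation}
We put $X_U(\mu,\ka)=Y_U(\mu,\ka)=0$ if $\ka\sq\mu$ fails.

\begin{proposition}\label{prop:XY}
For $\mu\sq\la$ we have
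\[
F_{\mu,\la-\mu}=\sum_{\ka\sq\mu}X_U(\mu,\ka)\,v_{\ka,\la-\ka},\qquad
v_{\mu,\la-\mu}=\sum_{\ka\sq\mu}Y_U(\mu,\ka)\,F_{\ka,\la-\ka}.
\]
\end{proposition}

\begin{proof}
We claim that
\begin{align}
(\theta_{\mu_1}-\theta_{\ka_1})X_U(\mu,\ka)
&=\sum_i\xi_i(\ka+\om_i)\,X_U(\mu,\ka+\om_i),\label{eq:recX}\\
(\theta_{\ka_1}-\theta_{\mu_1})Y_U(\mu,\ka)
&=\sum_i\xi_i(\mu)\,Y_U(\mu-\om_i,\ka)\label{eq:recY}
\end{align}
for $\ka,\mu\in\Lambda$. All terms vanish unless $\ka\sq\mu$, so we assume
this. We may take $U$ generic. For $p_1,\dots,p_N$, $p_{N+1}=1$ and
$s_1,\dots,s_N$ put
\[
\pi_i=\prod_{j<i}\frac{1-s_jp_j}{1-s_jp_{j+1}},\qquad
\tau_i=\frac{(p_{i+1}-p_i)(1-s_i)}{1-s_ip_{i+1}}\,\pi_i .
\]
Then $\tau_i=(1-p_i)\pi_i-(1-p_{i+1})\pi_{i+1}$, so that
\begin{equation}\label{eq:tel}
\tau_1+\dots+\tau_N=1-p_1 .
\end{equation}
The $j$-th $q$-shifted factorial in $Z_U(\mu,\ka)$ equals
$(Ut^{-j}q^{\ka_j+\mu_{j+1}})_\infty/(Ut^{-j}q^{\mu_j+\ka_{j+1}})_\infty$.
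Using this we read off from \eqref{eq:XY} that
\[
\frac{\xi_i(\ka+\om_i)X_U(\mu,\ka+\om_i)}{X_U(\mu,\ka)}
=q^{-\mu_1}(1-Uq^{\mu_1+\ka_1-1})\,\tau_i
\]
for $p_j=q^{\rho_j}$, $s_j=Ut^{-j}q^{\ka_j+\ka_{j+1}}$, and that
\[
\frac{\xi_i(\mu)Y_U(\mu-\om_i,\ka)}{Y_U(\mu,\ka)}
=q^{-\ka_1}(1-Uq^{\mu_1+\ka_1-1})\,\tau_i
\]
for $p_j=q^{-\rho_j}$, $s_j=Ut^{-j}q^{\mu_j+\mu_{j+1}-1}$. In either
formula both sides are zero if $\bar\rho_i=0$. Now \eqref{eq:tel} and
\eqref{eq:theta} prove the claim.

For $\ka_1\geq\mu_1$ we have $X_U(\mu,\ka)=Y_U(\mu,\ka)=\delta_{\mu,\ka}$.
So the first sum in the proposition lies in \eqref{eq:aff}. By
\eqref{eq:split} and \eqref{eq:recX} it is an eigenvector of $D$ for
$\theta_{\mu_1}$, and hence it equals $F_{\mu,\la-\mu}$.

Next expand $v_{\mu,\la-\mu}$ in the $F_{\ka,\la-\ka}$. By
\eqref{eq:aff} the coefficient is $\delta_{\mu,\ka}$ for
$\ka_1\geq\mu_1$. Applying $D$ and using \eqref{eq:split} shows that the
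coefficients satisfy \eqref{eq:recY}. These two properties determine
them by induction on $\mu_1$, so they equal $Y_U(\mu,\ka)$.
\end{proof}

The starred version of the second expansion reads
\[
v_{\ka,\la-\ka}=v^*_{\la-\ka,\ka}
=\sum_{\sigma\sq\la-\ka}Y_V(\la-\ka,\sigma)\,F^*_{\sigma,\la-\sigma}.
\]
Inserting this in the first expansion proves the main result.

\begin{theorem}\label{thm:main}
Let $N\geq1$, $\mu,\nu\in\Lambda$ and $\la=\mu+\nu$. The polynomials
\eqref{eq:P} and the vector-valued Koornwinder polynomials satisfy the
convolution identity
\[
\sum_{\al\in\Lambda_{\mu_1}}P_\al(x;y)\,Q_\al^{\mu,\nu}(y)
=\sum_{\sigma\sq\la}R^\la_{U,V}(\mu,\sigma)
\sum_{\be\in\Lambda_{\sigma_1}}P^*_\be(y;x)\,
Q_\be^{*\,\sigma,\la-\sigma}(x).
\]
Here the asterisk denotes the interchange
$(x,a_1,a_2)\leftrightarrow(y,c_1,c_2)$, and the Racah coefficients are
\[
R^\la_{U,V}(\mu,\sigma)=\sum_{\ka\sq\mu,\ \ka\sq\la-\sigma}
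X_U(\mu,\ka)\,Y_V(\la-\ka,\sigma),
\]
with $U=a_1a_2b^{2N}$, $V=c_1c_2b^{2N}$ and the products \eqref{eq:XY}.
\end{theorem}

\begin{remark}
(i) By Remark~\ref{rem:F}(ii) the identity holds for generic complex
parameters. The Racah coefficients depend on $a$ and $c$ only through
$a_1a_2$ and $c_1c_2$. Applying the theorem twice gives
\[
\sum_{\sigma\sq\la}R^\la_{U,V}(\mu,\sigma)\,R^\la_{V,U}(\sigma,\mu')
=\delta_{\mu,\mu'}.
\]

(ii) The coefficients of $D^*$ have degree one in $x_1$, so $D^*$ raises
the $x$-degree by at most one. Since $D^*$ is symmetric and preserves
$H_\la$, only the $F_{\ka,\la-\ka}$ with $|\ka_1-\mu_1|\leq1$ occur in
$D^*F_{\mu,\la-\mu}$. Thus each of $D$, $D^*$ is block tridiagonal on the
eigenspaces of the other, and $R^\la_{U,V}(\mu,\sigma)$ satisfies a block
three-term recurrence in $\mu$ with eigenvalue $\theta^*_{\sigma_1}$.
These are the conditions for a tridiagonal pair \cite{IT}, except for
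irreducibility, which we neither need nor prove.

(iii) We may take $c_1=c_2=0$. This gives the extension to $BC_N$ of the
convolution identity for the Al-Salam and Chihara polynomials,
cf. \cite[Thm.~4.5, Rem.~4.11(i)]{KV}.
\end{remark}

For rectangular $\la$ the sum over $\sigma$ is a single sum, and its
coefficients are ordinary $q$-Racah polynomials for every $N$.

\begin{corollary}\label{cor:rect}
Let $1\leq r\leq N$, $n,j\in\Zp$, $h=n+j$ and $0\leq l\leq h$. Then
\begin{multline*}
R^{h\om_r}_{U,V}(n\om_r,l\om_r)=b^{r(j-l)}\qb hl
\frac{(t^r,UVt^{-r}q^{h-1})_n\,(Vt^{-r})_j}
{(Uq^{n-1})_n\,(Vt^{-r})_l\,(Vq^{2l})_{h-l}}\\
\times{}_4\varphi_3\left(\genfrac{}{}{0pt}{}
{q^{-n},\,Uq^{n-1},\,q^{-l},\,Vq^{l-1}}
{t^r,\ UVt^{-r}q^{h-1},\ q^{-h}};q,q\right).
\end{multline*}
For $N=1$, Theorem~\ref{thm:main} is \cite[Thm.~4.10]{KV}.
\end{corollary}

\begin{proof}
By continuity we may assume $UV\neq0$. The sum defining the Racah
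coefficient runs over $\ka=k\om_r$, and \eqref{eq:XY} gives
\begin{align*}
X_U(n\om_r,k\om_r)&=(-b^r)^nq^{\binom n2}
\frac{(Ut^{-r})_n}{(Uq^{n-1})_n}\cdot
\frac{(q^{-n},Uq^{n-1})_k}{(q,Ut^{-r})_k}\,q^kb^{-rk},\\
Y_V((h-k)\om_r,l\om_r)&=b^{r(h-l)}\qb hl
\frac{(Vt^{-r}q^l)_{h-l}}{(Vq^{2l})_{h-l}}\cdot
\frac{(q^{l-h},q^{1-h-l}/V)_k}{(q^{-h},q^{1-h}t^r/V)_k}\,b^{rk}.
\end{align*}
The factors depending on $k$ sum to a balanced ${}_4\varphi_3$-series.
We apply Sears's transformation \cite[(III.15)]{GR}, keeping the
parameters $q^{-n}$, $Uq^{n-1}$ and $q^{-h}$. This yields the stated
series multiplied by
\[
(-t^{-r})^nq^{-\binom n2}
\frac{(t^r,UVt^{-r}q^{h-1})_n}{(Ut^{-r},Vt^{-r}q^j)_n},
\]
and the formula follows.

Now let $N=1$. Write $p_n(x;t_1,t_2,t_3,t_4)$ for the Askey-Wilson
polynomial of argument $(x+x^{-1})/2$, in which $x^n$ has coefficient
$(t_1t_2t_3t_4q^{n-1})_n$. By Proposition~\ref{prop:P}, $P_n$ is a
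multiple of $p_n(x;a_1,a_2,by,b/y)$. By the norm formula in \cite{AW},
$M_n(y)$ is a constant times $(ba_1y^{\pm1},ba_2y^{\pm1})_n$. So
$M_nw_K$ is a multiple of $w(y;ba_1q^n,ba_2q^n,c_1,c_2)$, and
\[
F_{n,j}=\frac{p_n(x;a_1,a_2,by,b/y)\;p_j(y;ba_1q^n,ba_2q^n,c_1,c_2)}
{(Uq^{n-1})_n\,(\varpi q^n)_j},\qquad \varpi=UVt^{-1}q^{h-1}.
\]
Insert this and its starred version in Theorem~\ref{thm:main}, and use
$(\varpi)_n(\varpi q^n)_j=(\varpi)_l(\varpi q^l)_{h-l}$. We obtain
\begin{multline*}
p_n(x;a_1,a_2,by,b/y)\,p_j(y;ba_1q^n,ba_2q^n,c_1,c_2)\\
=\sum_{l=0}^hb^{j-l}\qb hl
\frac{(b^2)_n(\varpi)_l(c_1c_2)_j}{(c_1c_2,Vq^{l-1})_l(Vq^{2l})_{h-l}}\,
{}_4\varphi_3\left(\genfrac{}{}{0pt}{}
{q^{-n},Uq^{n-1},q^{-l},Vq^{l-1}}{b^2,\ \varpi,\ q^{-h}};q,q\right)\\
\times p_{h-l}(x;a_1,a_2,bc_1q^l,bc_2q^l)\,p_l(y;bx,b/x,c_1,c_2).
\end{multline*}
This is \cite[Thm.~4.10]{KV}, where $a_1,a_2,c_1,c_2$ are called
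$at,a/t,cs,c/s$.
\end{proof}

\section{An addition formula for Koornwinder polynomials}

For $\mu=0$ the left hand side of Theorem~\ref{thm:main} is the scalar
Koornwinder polynomial $K_\la$, and the Racah coefficient is the single
term $Y_V(\la,\sigma)$. The starred version of this case is the
following formula.

\begin{theorem}\label{thm:add}
For $\la\in\Lambda$ we have
\[
K_\la(x;a_1,a_2,bc_1,bc_2;q,b^2)=\sum_{\mu\sq\la}Y_U(\la,\mu)
\sum_{\al\in\Lambda_{\mu_1}}P_\al(x;y)\,Q_\al^{\mu,\la-\mu}(y),
\]
where $y_1,\dots,y_N$ are free and
\[
Y_U(\la,\mu)=\frac{b^{|\la|-|\mu|}}{(Uq^{2\mu_1})_{\la_1-\mu_1}}
\prod_{i=1}^Nq^{(\mu_1-\mu_i)(\bar\la_i-\bar\mu_i)}
\qb{\bar\la_i}{\bar\mu_i}
(Ut^{-i}q^{\mu_i+\la_{i+1}})_{\bar\la_i-\bar\mu_i}.
\]
\end{theorem}

For a rectangular partition the terms of this sum can be separated.
This expresses the vector-valued polynomials through a single scalar
Koornwinder polynomial and gives their norms.

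\begin{corollary}
Let $h=n+j$ and $\la=h\om_r$. Then
\begin{gather*}
F_{n\om_r,j\om_r}=\frac1{Y_U(\la,n\om_r)}
\prod_{0\leq k\leq h,\ k\neq n}\frac{D-\theta_k}{\theta_n-\theta_k}\
K^*_\la,\\
\frac{\langle F_{n\om_r,j\om_r},F_{n\om_r,j\om_r}\rangle}
{\langle K^*_\la,K^*_\la\rangle}
=\frac{(q,t^r,UVt^{-r}q^{h-1})_n\,(q,Vt^{-r},Uq^{2n})_j}
{(q,V)_h\,(Uq^{n-1})_n\,(Ut^{-r}q^n)_j}.
\end{gather*}
\end{corollary}

\begin{proof}
The terms in Theorem~\ref{thm:add} are now eigenvectors of $D$ for the
distinct eigenvalues $\theta_0,\dots,\theta_h$. Their coefficients are
non-zero, since $|Ut^{-r}|<1$. This proves the first formula. By
Proposition~\ref{prop:F} both factorised bases of $H_\la$ are now
orthogonal. Put $F=F_{n\om_r,j\om_r}$. Calculating
$\langle F,K_\la^*\rangle$ from Theorem~\ref{thm:add} and from
Theorem~\ref{thm:main} gives
\[
Y_U(\la,n\om_r)\,\langle F,F\rangle
=R^\la_{U,V}(n\om_r,0)\,\langle K^*_\la,K^*_\la\rangle,
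\]
and it remains to use Corollary~\ref{cor:rect} with $l=0$.
\end{proof}

\begin{remark}
If we integrate Theorem~\ref{thm:add} against $w(x;u(y))\,dx$, only the
term $\mu=0$ survives. So
\[
\frac{\int K_\la^*(x)\,w(x;u(y))\,dx}{\int w(x;u(y))\,dx}
=b^{|\la|}\prod_{i=1}^N\frac{(Ut^{-i})_{\la_i}}{(Ut^{1-i})_{\la_i}}\
K_\la(y).
\]
This formula is due to Rains \cite[\S3]{Ra}. It gives the constant term
in the expansion of a Koornwinder polynomial in orthogonal polynomials
for Gustafson's weight, and Theorem~\ref{thm:add} gives the whole
expansion.
\end{remark}

\end{document}
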